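\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\numberwithin{theorem}{subsection}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\DeclareMathOperator{\der}{\mathfrak{der}}
\DeclareMathOperator{\Cl}{\mathfrak{Cl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Spin}{Spin}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

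\title[Fine gradings and binary codes]{Fine gradings on exceptional simple Lie superalgebras and binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the classification of the fine gradings on the Lie superalgebras $F(4)$, $G(3)$ and $D(2,1;\alpha)$ over an algebraically closed field of characteristic $0$. The gradings on $F(4)$ and the inner gradings on $D(2,1;\alpha)$ all come from one construction based on binary codes.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The aim of this paper is to give a short proof of the theorem of Draper, Elduque and Mart\'{\i}n-Gonz\'alez \cite{DEM} which lists the fine gradings on the exceptional simple Lie superalgebras $F(4)$, $G(3)$ and $D(2,1;\alpha)$, $\alpha\ne0,-1$.

A \emph{grading} on a superalgebra $\cA$ by an abelian group $G$ is a decomposition $\cA=\bigoplus_{g\in G}\cA_g$ into subsuperspaces with $\cA_g\cA_h\subseteq\cA_{g+h}$. It is \emph{fine} if no grading is obtained by splitting its components further. Two gradings are \emph{equivalent} if some automorphism carries the nonzero components of one onto those of the other. A grading has \emph{type} $(n_1,n_2,\ldots)$ if exactly $n_j$ of its components have dimension $j$.

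Let $\cA$ be finite-dimensional over an algebraically closed field $\bF$ of characteristic $0$. A subgroup $D$ of $\Aut\cA$ is \emph{diagonalizable} if it is abelian and its elements are semisimple, and then its eigenspaces form a grading. This construction is a bijection from the maximal diagonalizable subgroups onto the fine gradings. Conjugate subgroups correspond to equivalent gradings, and the character group of $D$ is the \emph{universal group} of the grading (see \cite{PZ}, \cite[Chapter 1]{EK} and, for superalgebras, \cite[Section 2]{AKY}). So our task is to find the maximal diagonalizable subgroups, together with their character groups and the dimensions of their eigenspaces.

\smallskip

The theory for simple Lie algebras is presented in \cite{EK}. In \cite{DEM}, the case of $F(4)$ rests on the gradings on $\frso_7$ and on matrix algebras. The graded division algebra underlying an even Clifford algebra is determined case by case, and the surviving cases are realized in three models, built on the octonions, on Kac's Jordan superalgebra and on a tensor product of quaternion algebras. The inner gradings on $D(2,1;\alpha)$ are found by a separate analysis. The later classification of all gradings up to isomorphism, by Argenti, Kochetov and Yasumura \cite{AKY}, takes the result of \cite{DEM} as its input.

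Our starting point is that the automorphism group of $F(4)$ and the group of inner automorphisms of $D(2,1;\alpha)$ are the central products
\[
\Spin_3\cdot\Spin_7\qquad\text{and}\qquad\Spin_3\cdot\Spin_3\cdot\Spin_3 .
\]
In any central product of this kind, the maximal diagonalizable subgroups come from the Lagrangian subspaces of a symplectic space over the field $\bF_2$ of two elements. One argument gives the existence and the maximality of these subgroups and the completeness of the list, and the types are found by counting two-element sets. For instance, the five fine gradings on $F(4)$ are the five ways of marking three coordinates in a self-dual binary code of length $10$. Neither graded division algebras nor Jordan superalgebras are needed, and no earlier classification of gradings is used.

The link between abelian subgroups of spin groups and binary codes is due to Wood \cite{Wood}; see \cite{RY} and \cite{ORS} for later uses. Closest to our method is the work of Yu \cite{Yu}, who treats the finite abelian subgroups with finite centralizer in several spin groups, $\Spin(7)$ among them. Here we allow several factors and subgroups of positive dimension. Linear algebra over $\bF_2$ is already used in \cite[Section 6]{DEM} for $D(2,1;\alpha)$. Other borrowed ideas are credited where they occur.

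\smallskip

Section~\ref{se:spin} contains the result on spin groups, and Section~\ref{se:models} describes the three superalgebras and their automorphisms. Sections~\ref{se:F4} and~\ref{se:G3} settle $F(4)$ and $G(3)$. The inner and the outer fine gradings on $D(2,1;\alpha)$ occupy Sections~\ref{se:inner} and~\ref{se:outer}.

The outcome is five classes of fine gradings for $F(4)$ (Theorem~\ref{th:F4}), two for $G(3)$ (Theorem~\ref{th:G3}), and four, five or six for $D(2,1;\alpha)$, depending on $\alpha$ (Theorem~\ref{th:D}).

The field $\bF$ is as above throughout. We fix in it a square root $\bi$ of $-1$ and a primitive cube root $\omega$ of $1$.

\section{Diagonalizable subgroups of spin groups}\label{se:spin}

\subsection{}
We begin with a standard normal form. By a \emph{rotation} of a plane we mean an isometry of determinant $1$.

\begin{lemma}\label{le:normal}
Let $U$ be a nondegenerate quadratic space and $D$ a diagonalizable subgroup of $O(U)$. Then $U$ is an orthogonal sum of planes on which $D$ acts by rotations and lines on which $D$ acts by signs.
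\end{lemma}

\begin{proof}
The eigenspaces $U_\chi$ and $U_{\chi'}$ are orthogonal unless $\chi\chi'=1$. If $\chi^2=1$, an orthogonal basis of $U_\chi$ splits it into lines. If $\chi^2\neq1$, dual bases of $U_\chi$ and $U_{\chi^{-1}}$ split their sum into planes, on which $D$ has determinant $\chi\chi^{-1}=1$.
\end{proof}

\subsection{}\label{ss:setup}
Let $I$ be a finite ordered set, partitioned into \emph{blocks} $I_1,\ldots,I_r$ of odd sizes $\geq3$. The subsets of $I$, called \emph{words}, form a vector space over $\bF_2$ under symmetric difference, with scalar product $c\cdot d=|c\cap d|\bmod 2$. The \emph{weight} of $c$ is $|c|$. Put
\[
P=\{c\subseteq I: |c\cap I_k|\text{ is even for every }k\}.
\]
Since the blocks are odd, the scalar product is nondegenerate and alternating on $P$. Write $\dim P=2\ell$. A subspace $L\subseteq P$ is \emph{Lagrangian} if $L=L^\perp$ in $P$, and then $\dim L=\ell$. A \emph{duad} is a word of weight $2$ in $P$, that is, a two-element subset of a block.

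Let $U$ have an orthonormal basis $\{e_i:i\in I\}$, and let $U_k$ be the span of the $e_i$ with $i\in I_k$. For $c\in P$ let $e_c$ be the ordered product of the $e_i$, $i\in c$, in the Clifford algebra $\Cl(U)$. Then
\begin{equation}\label{eq:clifford}
e_ce_d=\pm e_{c+d},\qquad e_ce_d=(-1)^{c\cdot d}e_de_c,\qquad e_c^2=(-1)^{|c|/2}.
\end{equation}
The $e_c$ form a basis of $\Cl\subo(U_1)\otimes\cdots\otimes\Cl\subo(U_r)=\End(S)$, where $S$ is the tensor product of the spin modules and has dimension $2^\ell$. The group to be studied is
\[
\bG=\Spin(U_1)\cdots\Spin(U_r)\subseteq GL(S).
\]
Conjugation on $U$ maps $\bG$ onto $SO(U_1)\times\cdots\times SO(U_r)$ with kernel $\{\pm1\}$. The element $e_c\in\bG$ changes the signs of the $e_i$ with $i\in c$ and fixes the others. The Lie algebra of $\bG$ is $\frh=\bigoplus_k\Lambda^2U_k$, and the $e_d$, with $d$ a duad, form a basis of it.

For a duad $d=\{i,j\}$, the torus $T_d=\{x+ye_d:x^2+y^2=1\}\subseteq\bG$ contains $-1$ and $e_d$, and it maps onto the rotations of the plane $U_d=\bF e_i+\bF e_j$. For a set $\Pi$ of disjoint duads, put $T_\Pi=\prod_{d\in\Pi}T_d$. The following is now clear.
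\begin{itemize}
\item[($*$)] If $x\in\bG$ acts by rotations on the planes $U_d$, $d\in\Pi$, and by signs on the remaining $e_i$, then $x=\pm te_c$, with $t\in T_\Pi$ and with $c\in P$ disjoint from the members of $\Pi$.
\end{itemize}

\subsection{}
Let $L$ be a Lagrangian subspace of $P$. The duads in $L$ will be called its \emph{pairs}. Being orthogonal, they are disjoint. Let $T_L$ be the product of their tori, and define
\[
D_L=T_L\cdot\{\pm e_c:c\in L\}.
\]
By \eqref{eq:clifford}, this is a diagonalizable subgroup of $\bG$.

Each $U_k$ has a basis of eigenvectors of $D_L$. It consists of two isotropic vectors $u_d^{\pm}\in U_d$ for each pair $d\subseteq I_k$, and of the $e_i$ with $i\in I_k$ in no pair. \emph{These vectors have pairwise different characters.} Indeed, $T_L$ acts on the $u_d^\pm$ by characters $\varepsilon_d^{\pm1}$, where the $\varepsilon_d$ are independent, and it fixes the unpaired $e_i$. If two unpaired vectors $e_i,e_j\in U_k$ had the same character, then $\{i,j\}$ would lie in $L^\perp=L$ and would be a pair.

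\begin{proposition}\label{pr:main}
The maximal diagonalizable subgroups of $\bG$ are the conjugates of the groups $D_L$, and each $D_L$ is its own centralizer in $\bG$. Lagrangian subspaces that differ by a permutation of $I$ preserving every block give conjugate groups.
\end{proposition}

\begin{proof}
Let $D\subseteq\bG$ be diagonalizable, and apply Lemma~\ref{le:normal} to each $U_k$. The group $SO(U_k)$ is transitive on orthonormal bases up to signs. So after a conjugation there is a set $\Pi$ of disjoint duads such that ($*$) applies to all $x\in D$. The elements $e_c$ which occur commute with $T_\Pi$, hence with each other. Thus the words $c$ and the members of $\Pi$ are mutually orthogonal. They lie in some Lagrangian subspace $L$, and $D\subseteq D_L$.

If $x\in\bG$ centralizes $D_L$, it preserves the line through each of the above eigenvectors. By ($*$), $x=\pm te_c$ with $t\in T_L$. Then $e_c$ centralizes $D_L$, so $c\in L^\perp=L$ and $x\in D_L$. In particular $D_L$ is maximal.

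Finally, a permutation preserving every block is induced on the $e_i$, up to signs, by an element of $\bG$.
\end{proof}

\subsection{}
Let $m$ be the number of pairs of $L$. Call a duad \emph{free} if it is disjoint from every pair. Two different free duads are congruent modulo $L$ if and only if they are disjoint and their union is in $L$, because their sum cannot be a pair.

\begin{proposition}\label{pr:type}
\begin{enumerate}
\item If $m>0$, the character group of $D_L$ is $\bZ^m\times\bZ_2^{\ell-m}$. If $m=0$ and $L$ has a word of weight $6$, it is $\bZ_4\times\bZ_2^{\ell-1}$.
\item The subspace of $\frh\oplus S$ fixed by $D_L$ has dimension $m$. For each class of free duads modulo $L$, the $e_d$ with $d$ in that class span an eigenspace. All other eigenspaces have dimension $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $m>0$, then $T_L$ is an $m$-dimensional torus containing $-1$, and $e_c\in T_L$ exactly when $c$ is a union of pairs. Hence $D_L/T_L\cong\bZ_2^{\ell-m}$, and a subtorus of a diagonalizable group is a direct factor. If $m=0$, then $D_L$ has order $2^{\ell+1}$ and all its squares are $\pm1$. A word of weight $6$ provides an element of square $-1$.

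(ii) The element $-1\in D_L$ separates $\frh$ from $S$. The $e_c$, $c\in L$, are $2^\ell=\dim S$ linearly independent diagonal operators on $S$, so the eigenspaces in $S$ are lines.

The exterior products of two of our eigenvectors from the same $U_k$ form a basis of $\frh$. For $u_d^\pm\wedge u_{d'}^\pm$ ($d\neq d'$) and $u_d^\pm\wedge e_i$, the character of $T_L$ is nontrivial and determines the isotropic factors. The character of $D_L$ then determines the other factor, if there is one. So each of these products spans an eigenspace. The remaining products are multiples of the $e_d$ with $d$ a pair or a free duad. They are fixed by $T_L$, and $e_c$ acts on $e_d$ by $(-1)^{c\cdot d}$. Their characters therefore correspond to the classes modulo $L^\perp=L$, and the trivial one corresponds to the $m$ pairs.
\end{proof}

\section{The exceptional simple Lie superalgebras and their automorphisms}\label{se:models}

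\subsection{}
Let $V$ be a plane with a symplectic form $(u|v)$. Let $\cC$ be the Cayley algebra, $\cC^0$ its subspace of trace zero, and $S_7$ the spin module of $\frso_7$. The superalgebras are as follows (see \cite{Kac}, \cite{Sch}):
\[
\begin{array}{l|l|l}
\frg&\frg\subo&\frg\subuno\\ \hline
F(4)&\frsl(V)\oplus\frso_7&V\otimes S_7\\
G(3)&\frsl(V)\oplus\der\cC&V\otimes\cC^0\\
D(2,1;\alpha)&\frsl(V)\oplus\frsl(V)\oplus\frsl(V)&V\otimes V\otimes V
\end{array}
\]
In each case $\frg\subuno$ is an irreducible $\frg\subo$-module and $[\frg\subuno,\frg\subuno]=\frg\subo$. The odd bracket is needed only for $D(2,1;\alpha)$. There the $k$th component of $[u_1\otimes u_2\otimes u_3,v_1\otimes v_2\otimes v_3]$ is
\begin{equation}\label{eq:bracket}
\sigma_k\,(u_i|v_i)(u_j|v_j)\bigl((u_k|\,\cdot\,)v_k+(v_k|\,\cdot\,)u_k\bigr),\qquad \{i,j,k\}=\{1,2,3\},
\end{equation}
where $(\sigma_1,\sigma_2,\sigma_3)=(1,\alpha,-1-\alpha)$. Permuting the $\sigma_k$, or multiplying them by a common nonzero scalar, gives an isomorphic superalgebra.

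\subsection{}
The automorphism groups were found by Serganova \cite{Ser}; we include the short derivation. The simply connected group with Lie algebra $\frg\subo$ acts on $\frg$ by automorphisms. Its image is denoted by $\Inn\frg$, and it acts faithfully on $\frg\subuno$.

\begin{lemma}\label{le:inner}
An automorphism of $\frg$ which preserves each simple ideal of $\frg\subo$ lies in $\Inn\frg$.
\end{lemma}

\begin{proof}
The Lie algebras of types $A_1$, $B_3$ and $G_2$ have only inner automorphisms, so we may assume that the automorphism is trivial on $\frg\subo$. By Schur's Lemma it is a scalar $\lambda$ on $\frg\subuno$, and $\lambda^2=1$. The value $\lambda=-1$ is given by $-1\in SL(V)$.
\end{proof}

Now $SL(V)=\Spin_3$, with spin module $V$. In the notation of \textbf{\ref{ss:setup}} we obtain:
\begin{itemize}
\item $F(4)=\frh\oplus S$ and $\Aut F(4)=\bG$, for blocks of sizes $3,7$;
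\item $\Aut G(3)=SL(V)\times\Aut\cC$;
\item $D(2,1;\alpha)=\frh\oplus S$ and $\Inn D(2,1;\alpha)=\bG$, for blocks of sizes $3,3,3$.
\end{itemize}
In the last case, $[f_1,f_2,f_3]$ will denote the image of $(f_1,f_2,f_3)\in SL(V)^3$. Two triples have the same image exactly when they differ by an even number of signs.

\subsection{}\label{ss:outer}
Suppose that an automorphism of $\frg=D(2,1;\alpha)$ permutes the three ideals by $\pi$. Up to an element of $\Inn\frg$, it acts on $\frg\subo$ by just permuting the summands. By Schur's Lemma it then acts on $\frg\subuno$ as a scalar $\lambda$ times the permutation of the factors. By \eqref{eq:bracket}, such a map is an automorphism if and only if $\sigma_k=\lambda^2\sigma_{\pi(k)}$ for all $k$. For a transposition this requires two of the $\sigma_k$ to be equal. For a $3$-cycle it requires $1+\alpha+\alpha^2=0$. Hence $\Aut\frg=\Inn\frg$, with two exceptions:
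\begin{itemize}
\item $\alpha\in\{\omega,\omega^2\}$. Then $\Aut\frg=\Inn\frg\rtimes\langle\varpi\rangle$, where $\varpi$ has order $3$ and $\varpi(u_1\otimes u_2\otimes u_3)=\alpha\,u_3\otimes u_1\otimes u_2$.
\item $\alpha\in\{1,-2,-\frac12\}$. These three superalgebras are isomorphic, and we always take $\alpha=-\frac12$. Then $\Aut\frg=\Inn\frg\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and $\tau(u_1\otimes u_2\otimes u_3)=u_1\otimes u_3\otimes u_2$.
\end{itemize}

\section{Fine gradings on $F(4)$}\label{se:F4}

\subsection{}
A \emph{self-dual code} on a finite set is a space of subsets which equals its orthogonal in the space of all subsets. Its words have even weight, so it contains the whole set. An example is the extended Hamming code $H$ on the set $\bF_2^3$, formed by the empty set, the whole set and the $14$ affine planes. The next lemma is part of Pless's classification \cite{Pless}.

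\begin{lemma}\label{le:codes}
Up to permutations, the self-dual codes on ten points are the code $C_1$ spanned by five disjoint two-element sets, and the code $C_2=H\oplus\langle\{x,y\}\rangle$ on $\bF_2^3\cup\{x,y\}$.
\end{lemma}

\begin{proof}
A word of weight $2$ splits off as a direct summand. So it suffices to show that a self-dual code $C$ on $2k$ points, $1\le k\leq5$, with no word of weight $2$, is $H$.

Each point defines a linear form on $C$, which has value $1$ on the whole set. These forms are distinct, since no $\{i,j\}$ lies in $C^\perp=C$. So the points embed in an affine space of dimension $k-1$ over $\bF_2$, whence $2k\leq2^{k-1}$ and $k\geq4$. If $k=4$ they fill this space, and $C$ consists of the affine functions on it. That is, $C=H$.

Let $k=5$. Taking complements, we see that there are no words of weight $8$, and that there are $15$ words of each of the weights $4$ and $6$. Since words meet evenly, those of weight $0$ or $4$ form a subspace, of size $16$. Each point lies in $0$ or $8$ of its words. But their weights add up to $60$, which is not a multiple of $8$.
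\end{proof}

\subsection{}
Let $|I_1|=3$ and $|I_2|=7$, so that $\ell=4$. A Lagrangian subspace $L$ gives the self-dual code $C=L\oplus\langle I\rangle$. Conversely, in a self-dual code $C$ on $I$, the words meeting $I_1$ evenly form a hyperplane $L=C\cap P$, which is Lagrangian. By Proposition~\ref{pr:main}, we only have to list the triples $I_1$ of points of $C_1$ and $C_2$, up to symmetries of the code, and apply Proposition~\ref{pr:type}. Recall that $\dim F(4)=40$.

For $C_1$ there are two possibilities.
\begin{itemize}
\item $I_1$ contains one of the five words of weight $2$. Then $m=4$ and there are no free duads. We get the group $\bZ^4$ and the type $(36,0,0,1)$.
\item $I_1=\{1,2,3\}$ meets three of them, $\{1,1'\}$, $\{2,2'\}$ and $\{3,3'\}$. Then $m=2$, and the free duads form three classes $\bigl\{\{i,j\},\{i',j'\}\bigr\}$. We get $\bZ^2\times\bZ_2^2$ and the type $(32,4)$.
\end{itemize}

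For $C_2$, put $J=I_1\cap\bF_2^3$. The affine group of $\bF_2^3$ is $3$-transitive and $x,y$ can be interchanged, so only $|J|\in\{1,2,3\}$ matters. The words of weight $4$ are the affine planes. Hence two different free duads are congruent exactly when they are parallel lines of $\bF_2^3$. There are seven directions, with four lines each, and a line is a free duad unless exactly one of its two points is in $J$.
\begin{itemize}
\item $|J|=1$. Then $\{x,y\}$ is a pair and $m=1$. Each direction has three free duads. We get $\bZ\times\bZ_2^3$ and the type $(19,0,7)$.
\item $|J|=3$. Again $m=1$. The directions of the three lines in $J$ have three free duads each, and the other directions have one. We get $\bZ\times\bZ_2^3$ and the type $(31,0,3)$.
\item $|J|=2$. Now $x$ and $y$ lie in different blocks, so $m=0$. The direction of $J$ has four free duads, and the other six have two each. The union of $\{x,y\}$ with a plane through just one point of $J$ is a word of weight $6$ in $L$. We get $\bZ_4\times\bZ_2^3$ and the type $(24,6,0,1)$.
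\end{itemize}

The five types are different, and we have proved:

\begin{theorem}\label{th:F4}
There are exactly five equivalence classes of fine gradings on $F(4)$. Their universal groups and types are:
\begin{enumerate}
\item $\bZ^4$ and $(36,0,0,1)$ (the Cartan grading);
\item $\bZ\times\bZ_2^3$ and $(19,0,7)$;
\item $\bZ^2\times\bZ_2^2$ and $(32,4)$;
\item $\bZ\times\bZ_2^3$ and $(31,0,3)$;
\item $\bZ_4\times\bZ_2^3$ and $(24,6,0,1)$.
\end{enumerate}
\end{theorem}

\section{Fine gradings on $G(3)$}\label{se:G3}

\subsection{}
We use three classical facts about $\cC$ and its norm $N$ (see \cite{Jac}, \cite[Chapter 4]{EK}).
\begin{itemize}
\item The stabilizer in $\Aut\cC$ of a nonisotropic element of $\cC^0$ is isomorphic to $SL_3$.
\item Let $x_1,x_2,x_3$ have norm $1$, each being orthogonal to the unital subalgebra generated by the previous ones. Such triples generate $\cC$ and are permuted transitively by $\Aut\cC$ (Cayley--Dickson doubling).
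\item As $\Aut\cC$-modules, $\Lambda^2\cC^0\cong\der\cC\oplus\cC^0$.
\end{itemize}
The sign changes of a fixed triple $x_1,x_2,x_3$ form a subgroup $M_0\cong\bZ_2^3$ of $\Aut\cC$, and each character of $M_0$ occurs once in $\cC$. The following lemma, and the idea of its proof, are Elduque's \cite{Eld}.

\begin{lemma}\label{le:G2}
The maximal diagonalizable subgroups of $\Aut\cC$ are the maximal tori and the conjugates of $M_0$.
\end{lemma}

\begin{proof}
Let $M$ be diagonalizable, with eigenspaces $\cC_\chi$. The norm puts $\cC_\chi$ and $\cC_{\chi^{-1}}$ in duality. If the fixed subalgebra $\cC_1$ is not $\bF1$, it contains a nonisotropic element of $\cC^0$. Then $M$ lies in $SL_3$, and so in a torus.

Suppose that $\cC_1=\bF1$. Given $0\neq x\in\cC_\chi$, choose $y\in\cC_{\chi^{-1}}$ with $N(x,y)\neq0$. Then $x\bar y\in\bF1$ has nonzero trace $N(x,y)$, so $N(x)N(y)=N(x\bar y)\neq0$. Thus every eigenvector is nonisotropic, and $M$ acts on it by signs. We can therefore choose a triple $x_1,x_2,x_3$ as above consisting of eigenvectors, and $M$ is conjugate to a subgroup of $M_0$. This applies to any $M\supseteq M_0$, so $M_0$ is maximal. Maximal tori are maximal because they are their own centralizers.
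\end{proof}

\subsection{}
The maximal diagonalizable subgroups of $SL(V)\times\Aut\cC$ are the products $T\times M$, with $T$ a maximal torus of $SL(V)$ and $M$ as in Lemma~\ref{le:G2}. If $M$ is a torus, we get the root decomposition, with $28$ roots and a Cartan subalgebra of dimension $3$.

Let $M=M_0$. Each of its seven nontrivial characters occurs once in $\cC^0$ and three times in $\Lambda^2\cC^0$, hence twice in $\der\cC$. The spaces $\frsl(V)$ and $V\otimes\cC^0$ contribute $3$ and $14$ further eigenspaces of dimension $1$. Therefore:

\begin{theorem}\label{th:G3}
There are exactly two equivalence classes of fine gradings on $G(3)$. Their universal groups and types are:
\begin{enumerate}
\item $\bZ^3$ and $(28,0,1)$ (the Cartan grading);
\item $\bZ\times\bZ_2^3$ and $(17,7)$.
\end{enumerate}
\end{theorem}

\section{Inner fine gradings on $D(2,1;\alpha)$}\label{se:inner}

Let $\frg=D(2,1;\alpha)$, of dimension $17$. We look first for the maximal diagonalizable subgroups of $\Aut\frg$ which lie in $\Inn\frg=\bG$.

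\subsection{}
Here $\ell=3$ and $P=P_1\oplus P_2\oplus P_3$, where $P_k$ is the plane whose nonzero vectors are the three duads of $I_k$. The permutations of $I_k$ induce all of $GL(P_k)$. Identify the three blocks with each other, as we do the three copies of $SL(V)$, and choose corresponding bases $\{a_k,b_k\}$ of the $P_k$. The next lemma is known in quantum information theory as the list of three-qubit stabilizer states (see \cite{BFG}); compare \cite[Section 6]{DEM}.

\begin{lemma}\label{le:333}
Up to permutations preserving every block, a Lagrangian subspace $L$ of $P$ is one of
\begin{align*}
L_0&=\langle a_1,\ a_2,\ a_3\rangle,\\
L_k&=\langle a_k,\ a_i+a_j,\ b_i+b_j\rangle,\qquad\{i,j,k\}=\{1,2,3\},\\
L_4&=\langle a_1+a_2,\ a_1+a_3,\ b_1+b_2+b_3\rangle.
\end{align*}
\end{lemma}

\begin{proof}
We are free to change the basis in each $P_k$. If $L$ contains a duad $a_k$, then $L=\langle a_k\rangle\oplus L'$ with $L'$ Lagrangian in $P_i\oplus P_j$. Either $L'$ contains a duad and splits again, giving $L_0$, or it is the graph of an isomorphism $P_i\to P_j$, giving $L_k$.

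Suppose that $L$ contains no duad. By dimension it contains words $a_1+a_2$ and $a_1'+a_3$, with nonzero terms in the indicated planes, and orthogonality gives $a_1'=a_1$. As $a_1\notin L^\perp$, some word $b_1+b_2+b_3\in L$ has $a_1\cdot b_1=1$. Then $a_2\cdot b_2=a_3\cdot b_3=1$ too, and we have $L_4$.
\end{proof}

Proposition~\ref{pr:type} gives the groups and the types:
\begin{itemize}
\item For $L_0$ we have $m=3$ and no free duads. We get $\bZ^3$ and $(14,0,1)$.
\item For $L_1,L_2,L_3$ we have $m=1$ and three classes of two free duads. We get $\bZ\times\bZ_2^2$ and $(11,3)$.
\item For $L_4$ we have $m=0$. The word $b_1+b_2+b_3$ has weight $6$, and the only words of weight $4$ are the $a_i+a_j$. So $\{a_1,a_2,a_3\}$ is the only class with more than one duad. We get $\bZ_4\times\bZ_2^2$ and $(14,0,1)$.
\end{itemize}

\subsection{}\label{ss:fusion}
It remains to take the outer automorphisms into account. The element $e_{a_i+a_j}$ acts trivially on the $k$th ideal of $\frg\subo$ and on no other. So any automorphism commuting with it preserves that ideal. By Lemma~\ref{le:inner} and Proposition~\ref{pr:main}, the groups $D_{L_0}$ and $D_{L_4}$ are their own centralizers in $\Aut\frg$. So is $D_{L_k}$ for $k=1,2,3$, unless some automorphism interchanges the other two ideals. This happens only for $\alpha=-\frac12$ and $k=1$. In that case $\tau$ commutes with the generators of $D_{L_1}$, which is therefore not maximal.

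The torus of $D_{L_k}$ acts nontrivially on the $k$th ideal only. Hence $D_{L_1}$, $D_{L_2}$ and $D_{L_3}$ are pairwise nonconjugate when $\Aut\frg=\Inn\frg$. In the exceptional cases, $\varpi$ permutes them cyclically, while $\tau$ interchanges $D_{L_2}$ and $D_{L_3}$. So they give three classes of fine gradings in general, and one class in each exceptional case.

\section{Outer fine gradings on $D(2,1;\alpha)$}\label{se:outer}

Now let $D$ be a maximal diagonalizable subgroup of $\Aut\frg$ not contained in $\Inn\frg$. By \textbf{\ref{ss:outer}} there are two cases.

\subsection{Case $\alpha\in\{\omega,\omega^2\}$}
We follow, in shortened form, the argument of \cite[Section 8.1]{DEM}. Note that $\varpi[f_1,f_2,f_3]\varpi^{-1}=[f_3,f_1,f_2]$, and that the homomorphism $\Delta(g)=[g,g,g]$ is injective on $SL(V)$.

The group $D$ is generated by $D\cap\Inn\frg$ and an element $\varphi=[f_1,f_2,f_3]\varpi$. Conjugating by $[1,f_2^{-1},f_2^{-1}f_3^{-1}]$, we may assume that $\varphi=[f,1,1]\varpi$, so that $\varphi^3=\Delta(f)$. If $[g_1,g_2,g_3]$ commutes with $\varphi$, it equals $[fg_3f^{-1},g_1,g_2]$. Then the $g_k$ agree up to sign, and an even number of sign changes makes them equal. Thus $D\cap\Inn\frg\subseteq\Delta(SL(V))$, and hence $D\cap\Inn\frg\subseteq\Delta(T)$ for a maximal torus $T$ of $SL(V)$. In particular $f\in T$.

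Choose $t\in T$ with $t^3=f$. Conjugation by $[1,t,t^2]$ fixes $\Delta(T)$ pointwise and takes $\varphi$ to $\Delta(t)\varpi$. By maximality, $D$ is conjugate to the diagonalizable group $\Delta(T)\times\langle\varpi\rangle$. Conversely, this group is maximal: a maximal one containing it is conjugate to it, and so is equal to it.

The character group is $\bZ\times\bZ_3$. Each weight space of $\Delta(T)$ in $\frg$ is either a line or the sum of three lines permuted cyclically by $\varpi$. Hence the type is $(17)$.

\subsection{Case $\alpha=-\frac12$}
Let $W=V\otimes V$ be the product of the last two factors of $\frg\subuno$, with the product form, which is symmetric. The group $SL(V)^2$ maps onto $SO(W)$, and $\tau$ acts on $W$ as an isometry of determinant $-1$. Hence, as in \cite[Section 6.3]{DEM},
\[
\Aut\frg=\bigl(SL(V)\times O(W)\bigr)/\{\pm(1,1)\},\qquad
\frg=\frsl(V)\oplus\Lambda^2W\oplus(V\otimes W).
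\]
Write $[f,A]$ for the class of $(f,A)$. It is inner exactly when $\det A=1$. Two elements commute if and only if their components both commute or both anticommute.

\begin{enumerate}
\item \emph{The first components of the elements of $D$ all commute.} Then so do the second ones. By Lemma~\ref{le:normal}, $D$ is conjugate to the image of $T\times M$, where $T$ is a maximal torus of $SL(V)$ and
\[
M=\{\pm1\}^4\qquad\text{or}\qquad M=SO_2\times\{\pm1\}^2.
\]
(The group $SO_2\times SO_2$ is excluded, as $D\not\subseteq\Inn\frg$.) In both cases $M$ has four different characters on $W$, so it is its own centralizer in $O(W)$. Hence the image of $T\times M$ is its own centralizer in $\Aut\frg$. It is isomorphic to $T\times(M/\{\pm1\})$, so the character groups are $\bZ\times\bZ_2^3$ and $\bZ^2\times\bZ_2$.

No character is repeated inside any of $\frsl(V)$, $\Lambda^2W$ and $V\otimes W$. The action of $T$ shows that only the trivial character can occur in two of them. It occurs in $\frsl(V)$, and it occurs in $\Lambda^2W$ just for the second group $M$. The types are $(17)$ and $(15,1)$.

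\smallskip

\item \emph{Some first components anticommute.} The outer elements generate $D$, so there are $\varphi=[f,A]$ and $\psi=[g,B]$ in $D$ with $fg=-gf$, $AB=-BA$ and $\det A=-1$. Replacing $\psi$ by $\varphi\psi$ if necessary, we have $\det B=1$. In a suitable symplectic basis of $V$,
\[
f=\begin{pmatrix}\bi&0\\0&-\bi\end{pmatrix},\qquad
g=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Since $\det A=-1$, the eigenvalues of $A$ are $1,-1,\lambda,\lambda^{-1}$. Since $A$ is conjugate to $-A$, they are $1,-1,\bi,-\bi$. Let $w_1,\ldots,w_4$ be corresponding eigenvectors. We take $w_1,w_2$ orthonormal, spanning a plane $W'$, and $w_3,w_4$ a hyperbolic pair, spanning $W''=(W')^\perp$. The isometry $B$ interchanges the two eigenlines in each plane. After rescaling, $Bw_1=w_2$ and $Bw_3=w_4$. Then $Bw_4=w_3$, and $\det B=1$ forces $Bw_2=w_1$. So $(\varphi,\psi)$ is unique up to conjugation. Conversely, these formulas define two commuting automorphisms of order $4$.

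Let $[h,C]$ commute with $\varphi$ and $\psi$. After multiplying it by one of $1,\varphi,\psi,\varphi\psi$, we may assume that $h$ commutes with $f$ and $g$, and so that $h=1$. Then $C$ commutes with $A$ and $B$, hence it is $\pm1$ on each of $W'$ and $W''$. These four elements form the group generated by $\varphi^2=[1,-A^2]$ and $\psi^2=[1,-1]$. Thus $\langle\varphi,\psi\rangle\cong\bZ_4^2$ is its own centralizer, and it equals $D$.

The joint eigenvalues of $(\varphi,\psi)$ on $\frsl(V)$ are $(1,-1)$, $(-1,1)$ and $(-1,-1)$. On the other summands of $\frg$ they are:
\[
\begin{array}{c|c|c|c|c}
\Lambda^2W'&\Lambda^2W''&W'\otimes W''&V\otimes W'&V\otimes W''\\ \hline
(-1,-1)&(1,-1)&(\pm\bi,\pm1)&(\pm\bi,\pm\bi)&(\pm1,\pm\bi)
\end{array}
\]
On each of the last three spaces, $\varphi^2$ and $\psi^2$ are scalars and $\varphi$, $\psi$, $\varphi\psi$ have trace $0$, so each choice of signs occurs once. The type is $(13,2)$.
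\end{enumerate}

The gradings found in the last two sections differ in universal group or in type, except for the $\bZ\times\bZ_2^2$-gradings, which were compared in \textbf{\ref{ss:fusion}}. This completes the proof of the last theorem.

\begin{theorem}\label{th:D}
Let $\alpha\neq0,-1$. The equivalence classes of fine gradings on $D(2,1;\alpha)$ have the following universal groups and types:
\begin{enumerate}
\item $\bZ^3$ and $(14,0,1)$: one class (the Cartan grading) for every $\alpha$;
\item $\bZ_4\times\bZ_2^2$ and $(14,0,1)$: one class for every $\alpha$;
\item $\bZ\times\bZ_2^2$ and $(11,3)$: one class if $\alpha\in\{1,-2,-\frac12,\omega,\omega^2\}$, and three classes otherwise;
\item $\bZ\times\bZ_3$ and $(17)$: one class if $\alpha\in\{\omega,\omega^2\}$;
\item $\bZ\times\bZ_2^3$ and $(17)$: one class if $\alpha\in\{1,-2,-\frac12\}$;
\item $\bZ^2\times\bZ_2$ and $(15,1)$: one class if $\alpha\in\{1,-2,-\frac12\}$;
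\item $\bZ_4\times\bZ_4$ and $(13,2)$: one class if $\alpha\in\{1,-2,-\frac12\}$.
\end{enumerate}
There are no other classes.
\end{theorem}

\end{document}
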